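\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\per}{\operatorname{per}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{A short proof of the characterization of polystochastic matrices of order $4$ with zero permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perezhogin, Potapov, Taranenko, and Vladimirov determined all polystochastic matrices of order $4$ with zero permanent, extending Taranenko's theorem on latin hypercubes of order $4$. Their proof relies on several computer enumerations and on a decomposition theorem for double MDS codes. We give a short proof that needs neither. As in the original, Taranenko's theorem is taken as known. The rest is elementary, and the main tool is a restriction on the supports of parallel lines.
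\end{abstract}

Keywords: polystochastic matrix, multidimensional permanent, latin hypercube, transversal, bitrade.

MSC[2020] 15B51, 15A15, 05D15, 05B15

\section{Introduction}

Let $A=(a_\alpha)$ be a real array indexed by $\alpha\in\{0,\dots,n-1\}^d$, that is, a \textit{$d$-dimensional matrix of order $n$}. We always assume $d\ge2$. Leaving $k$ positions of the index free and fixing the others, we get a \textit{$k$-dimensional plane} of $A$. Planes of dimensions $1$, $2$, and $d-1$ are called \textit{lines}, \textit{squares}, and \textit{hyperplanes}. A nonnegative matrix with all line sums equal to $1$ is \textit{polystochastic}. If, in addition, its entries are integers, it is a \textit{multidimensional permutation}.

A \textit{diagonal} consists of $n$ indices, no two of which agree in any position. The \textit{permanent} $\per A$ is the sum of the products $\prod_{\alpha\in D}a_\alpha$ over all diagonals $D$. So a nonnegative matrix has zero permanent exactly when it has no \textit{positive diagonal}, one with all entries positive.

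For $d=2$, Birkhoff's theorem expresses a polystochastic matrix as a convex combination of permutation matrices. Hence each of its nonzero entries lies on a positive diagonal. In higher dimensions positive diagonals need not exist. Let $\mathcal M_n^d$ be the permutation supported on the solutions of $\alpha_1+\dots+\alpha_d\equiv0\pmod n$. Its permanent vanishes for even $n$ and odd $d$ (Wanless~\cite{Wan}), and Child and Wanless~\cite{ChW} obtained further examples by altering it in a few consecutive hyperplanes.

A multidimensional permutation is the graph of a latin hypercube, and its positive diagonals are the transversals of that hypercube. Thus the following statement contains the conjectures of Ryser and Wanless on transversals (see~\cite{Wan}).

\begin{conjecture}[Taranenko,~\cite{T16}]\label{conj}
A polystochastic matrix with zero permanent has even order and odd dimension.
\end{conjecture}

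Orders $2$ and $3$ were settled in~\cite{T16}. For order $4$, Taranenko found all permutations with zero permanent~\cite{T18}, using the classification of quasigroups by Krotov and Potapov~\cite{KP}, and proved the conjecture in dimension $4$~\cite{T20}. Even dimensions are also studied, by means of row-latin rectangles, in~\cite{NA}. The $3$-dimensional polystochastic matrices of order $4$ with zero permanent were found by computer in~\cite{ChW}.

The complete answer for order $4$ is due to Perezhogin, Potapov, Taranenko, and Vladimirov~\cite{PPTV}. Their proof uses computer-generated lists of $2$-dimensional and $3$-dimensional planes, Krotov's decomposition of double MDS codes~\cite{K08}, and a study of convex sums of block permutations that calls on two more enumerations.

In this paper we reprove their theorem without these tools. We keep the plan of~\cite{PPTV}: show that the fractional entries form a bitrade, extract a permutation from the support, and identify it by the theorem of~\cite{T18}. That theorem, which we do not reprove, and Birkhoff's theorem are the only results we quote. The new ingredients are Proposition~\ref{link}, which replaces the lists of planes, a parity argument that replaces the decomposition theorem, and a direct description of the entries that can be added to $\mathcal M_4^d$.

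\section{Notation, preliminary results, and the plan of the proof}

\subsection{Diagonally located planes}

From now on the order is $4$, and $I=\{0,1,2,3\}$. Matrices are \textit{equivalent} if they differ by permuting the positions and permuting the values in each position. The \textit{support} $\supp(A)$ consists of the indices of nonzero entries. We regard the support of a line as a subset of $I$. An entry is \textit{fractional} if it lies strictly between $0$ and $1$. In a polystochastic matrix, a line either is a unit vector or has at least two nonzero entries, all of them fractional.

Planes with the same free positions are \textit{parallel}. They are \textit{diagonally located} if they differ in every fixed position. This includes single indices, viewed as planes of dimension $0$. For $y\in I^{d-2}$ we write $A_y$ for the square with entries $A_y(r,c)=a_{r,c,y}$. The \textit{graph} of a square is the bipartite graph on its rows and columns whose edges are the nonzero entries.

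The first part of the next statement is an argument used for fractional entries in~\cite[Section~3]{PPTV}.

\begin{proposition}\label{far}
\begin{enumerate}
\item Let $W\subseteq I^m$ be a nonempty set that meets no line in exactly one index. Then every $y\in I^m$ is diagonally located to some element of $W$.
\item Let $X$ be a square of a polystochastic matrix $A$ of dimension $d\ge3$, and let $G$ be an additive group of real $4\times4$ matrices containing the all-ones matrix. If $G$ contains all squares diagonally located to $X$, then it contains $X$ and all squares parallel to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take $w\in W$ that agrees with $y$ in as few positions as possible. If $w_i=y_i$, then another element of $W$ on the line through $w$ along position $i$ is a better choice.

2. We may assume that $X$ is one of the squares $A_y$. As $y$ runs over a line, these squares sum to the all-ones matrix. So $\{y:A_y\notin G\}$ meets no line in exactly one index, and it is empty by part~1.
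\end{proof}

\subsection{Fractional entries and bitrades}

Let $U(A)$ be the set of indices of the fractional entries of a polystochastic matrix $A$. We view it as a graph, joining two indices when they lie on a common line.

As in~\cite{PPTV}, $A$ is called a \textit{sesquialteral permutation} if no line has three or more nonzero entries. In this case each line meets $U(A)$ in zero or two indices. So the fractional entries of a square split into disjoint cycles of length $4$, $6$, or $8$, and along each cycle two values $\lambda$ and $1-\lambda$ alternate. If, moreover, the graph $U(A)$ is bipartite, it is called a \textit{bitrade}. Then one of its color classes, together with the indices of the entries equal to $1$, meets every line exactly once. Hence $\supp(A)$ contains the support of a permutation.

\subsection{Main result and plan of the proof}

Let $\tau$ be the transposition $(01)$, and let $M'$ be the permutation supported on the solutions of $\alpha_1+\dots+\alpha_{d-1}+\tau(\alpha_d)\equiv0\pmod4$. Put
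$$\mathcal L_4^d=\{\lambda\mathcal M_4^d+(1-\lambda)M' : 0<\lambda<1\}.$$

\begin{theorem}[\cite{PPTV}]\label{main}
A $d$-dimensional polystochastic matrix of order $4$ has zero permanent if and only if $d$ is odd and the matrix is equivalent to $\mathcal M_4^d$ or to a member of $\mathcal L_4^d$.
\end{theorem}

\textit{In the three lemmas below and in their proofs, including Propositions~\ref{link}--\ref{classes}, $A$ is a polystochastic matrix of order $4$ and dimension $d\ge3$ with $\per A=0$.}

In Section~\ref{sec:six} we restrict the squares of $A$.

\begin{lemma}\label{sesq}
The matrix $A$ is a sesquialteral permutation, and the fractional entries of each square form cycles of length $4$ or $8$.
\end{lemma}

In Section~\ref{sec:bitrade} we color the fractional entries with two colors.

\begin{lemma}\label{bitrade}
The set $U(A)$ is a bitrade.
\end{lemma}

This gives a permutation inside the support of $A$, to which the following result applies.

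\begin{theorem}[Taranenko, {\cite[Theorem 5]{T18}}]\label{latin}
Up to equivalence, the only multidimensional permutations of order $4$ with zero permanent are the matrices $\mathcal M_4^d$ with odd $d$.
\end{theorem}

Finally, in Section~\ref{sec:linear} we recover $A$ from this permutation.

\begin{lemma}\label{overM}
If $d$ is odd and $\supp(\mathcal M_4^d)\subseteq\supp(A)$, then $A=\mathcal M_4^d$ or $A$ is equivalent to a member of $\mathcal L_4^d$.
\end{lemma}

\section{Linked lines and sesquialteral permutations}\label{sec:six}

Let $c\in I$. We call two lines \textit{$c$-linked} if they are diagonally located and there are different $2$-subsets $P,P'$ of $I\setminus\{c\}$ such that the support of one line contains $P$ and the support of the other contains $P'$. Given diagonally located squares $X$ and $Y$, we call $\{r,s\}$ a \textit{$c$-pair} if row $r$ of one of them is $c$-linked to row $s$ of the other.

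In this section and the next one, the hypothesis $\per A=0$ enters only through the following statement.

\begin{proposition}\label{link}
Let $c\in I$.
\begin{enumerate}
\item For any two diagonally located squares of $A$, distinct $c$-pairs are disjoint.
\item No line of $A$ is $c$-linked to two lines that lie in a common square.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We may assume that the squares are $A_{0\cdots0}$ and $A_{1\cdots1}$. For $z\in\{2,3\}^{d-2}$, let $\bar z$ be obtained by exchanging $2$ and $3$ in every position. We claim that if $\{r,s\}$ is a $c$-pair and $\{u,v\}=I\setminus\{r,s\}$, then
\begin{equation}\label{equal}
A_z(u,c)=A_{\bar z}(v,c)\in\{0,1\}.
\end{equation}
Suppose that $A_z(u,c)>0$ and $A_{\bar z}(v,c')>0$ for some $c'\ne c$. Each of the sets $P,P'$ of the linked rows meets $I\setminus\{c,c'\}$, and together they cover it. So we can choose a positive entry in each linked row, using both remaining columns. The four entries form a positive diagonal, which is impossible. Thus $A_z(u,c)>0$ forces $A_{\bar z}(v,c)=1$, and \eqref{equal} follows by symmetry.

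Now suppose that, say, $\{0,1\}$ and $\{0,2\}$ are $c$-pairs. Then for all $z$
$$A_z(2,c)=A_{\bar z}(3,c)=A_z(1,c)\in\{0,1\}.$$
The first and the last of these entries share a line, so all three are zero. Therefore $A_z(0,c)=1$ for every $z\in\{2,3\}^{d-2}$. As $d\ge3$, two of these entries share a line, a contradiction.

2. Apply part 1 to the common square and the parallel square through the given line.
\end{proof}

\begin{proposition}\label{six}
The graph of a square of $A$ contains no cycle of length $6$.
\end{proposition}

\begin{proof}
Put $K=\{1,2,3\}$. If the statement fails, we may assume that the square $X=A_{0\cdots0}$ satisfies
$$X(r,c)>0\quad\mbox{for all distinct } r,c\in K.$$
This assumption is preserved by transposition and by permuting $K$ in rows and columns simultaneously. Let $Y$ be any square diagonally located to $X$.

\smallskip
\textit{Step 1. If the support of row $s$ of $Y$ contains a $2$-subset $P$ of $K$, then $s\in P$, and $P$ is a $0$-pair for $X$ and $Y$.}

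This row is $0$-linked to row $r$ of $X$ for each $r\in P\setminus\{s\}$. By Proposition~\ref{link}(2) there is only one such $r$, so $P=\{r,s\}$.

In particular, the support of row $0$ of $Y$ contains at most one element of $K$. By transposition, the same holds for column $0$.

\smallskip
\textit{Step 2. If $Y(0,0)$ is an integer, then either $Y$ has no fractional entries or they fill $P\times P$ for a $2$-subset $P$ of $K$.}

By the last remark, row $0$ and column $0$ have no fractional entries. Any two $2$-subsets of $K$ intersect, so at most one of them is a $0$-pair. By Step~1, all rows with fractional entries have the same $2$-element support $P$, and their numbers belong to $P$. Both rows from $P$ occur, since a column cannot have exactly one fractional entry.

\smallskip
\textit{Step 3. The entry $Y(0,0)$ is an integer.}

Otherwise column $0$ and row $0$ of $Y$ have supports $\{0,p\}$ and $\{0,q\}$ with $p,q\in K$. The entry $Y(p,0)$ is fractional, so $Y(p,b)>0$ for some $b\in K$. If there were $c\in K\setminus\{p,q,b\}$, then row $c$ of $X$ would be $c$-linked to rows $0$ and $p$ of $Y$. Hence $\{p,q,b\}=K$ for every such $b$.

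So we may assume that $q=1$, $p=2$, and row $2$ has support $\{0,3\}$. By the transposed argument, column $1$ has support $\{0,3\}$. Now $Y(3,1)$ is fractional and $Y(3,0)=0$, so row $3$ has support $\{1,3\}$ by Step~1. This leaves a single nonzero entry in column $2$. With fractional entries marked by $\bullet$, we have
$$Y=\begin{pmatrix}\bullet&\bullet&0&0\\0&0&1&0\\\bullet&0&0&\bullet\\0&\bullet&0&\bullet\end{pmatrix}.$$

Vary the third position of the index in $Y$. This gives three more squares, two of which are diagonally located to $X$. Let $Y'$ be either of these two. We show that $Y'$ has no fractional entries, using that rows (or columns) of $Y$ and $Y'$ with the same number lie in a common square.

If $Y'(0,0)$ is fractional, then row $0$ of $Y'$ has support $\{0,q'\}$. For $c\in K\setminus\{1,q'\}$, row $c$ of $X$ is then $c$-linked to row $0$ of both $Y$ and $Y'$, contrary to Proposition~\ref{link}(2). So Step~2 applies to $Y'$, and each choice of $P$ is impossible:
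\begin{itemize}
\item for $P=\{1,2\}$, we get $Y(1,2)+Y'(1,2)>1$;
\item for $P=\{1,3\}$, row $1$ of $X$ is $0$-linked to row $3$ of both $Y$ and $Y'$;
\item for $P=\{2,3\}$, column $2$ of $X$ is $0$-linked to column $3$ of both $Y$ and $Y'$.
\end{itemize}

The four squares sum to the all-ones matrix, so the last one, $Y''$, has its fractional entries in the same places as $Y$. Its row $1$ is a unit vector, and only column $2$ can hold the $1$. Thus $Y(1,2)+Y''(1,2)=2$, a contradiction.

\smallskip
\textit{Step 4. The squares next to $X$.}

Let $G$ be the group of matrices $Z$ such that row $0$ of $Z$ and the matrix $Z-Z^{T}$ have integer entries. By Steps 2 and 3, every square diagonally located to $X$ lies in $G$. By Proposition~\ref{far}(2), so do all squares $A_y$. In particular, the hyperplane $\alpha_1=0$ has no fractional entries. Since we started from an arbitrary $6$-cycle, we have proved the following.
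\begin{itemize}
\item[$(*)$] If a square with a free position $i$ has a $6$-cycle that misses the hyperplane $\alpha_i=t$, then this hyperplane has no fractional entries.
\end{itemize}

Put $X_t=A_{t0\cdots0}$, so that $X_0=X$. The rows with number $0$ in $X_0,\dots,X_3$ are the four unit vectors, and $X_0(0,0)=1$. We may assume that $X_t(0,t)=1$ for all $t$. For $t\in K$, column $t$ of $X_t$ then has no fractional entries. As $X_t\in G$, its fractional entries lie in $(K\setminus\{t\})^2$, and they fill this set if there are any.

There are some. Indeed, for $\{r,c,t\}=K$ the entry $X_0(r,c)$ is fractional, and among $X_1,X_2,X_3$ only $X_t$ can have a fractional entry at $(r,c)$.

Now consider the square formed by the rows with number $1$ in $X_0,\dots,X_3$. It has nonzero entries at
$$(\alpha_2,\alpha_3)=(2,0),\ (3,0),\ (3,2),\ (1,2),\ (1,3),\ (2,3).$$
They form a $6$-cycle that misses the hyperplane $\alpha_3=1$. But $X_1$ has fractional entries, contrary to $(*)$.
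\end{proof}

\begin{proof}[Proof of Lemma~\ref{sesq}]
By Proposition~\ref{six}, it suffices to find a $6$-cycle in any square that has three nonzero entries in one row. By Birkhoff's theorem, these entries lie on three positive diagonals of the square. Two of the three permutations have the same parity, so they differ by a $3$-cycle or by a product of two disjoint transpositions.

In the first case their union contains a $6$-cycle. In the second case we may assume that their union is $\{0,1\}^2\cup\{2,3\}^2$. The third permutation has an entry outside these blocks, so it meets both of the other $2\times2$ blocks, say at $(0,2)$ and $(2,0)$. Then $(0,2),(2,2),(2,0),(1,0),(1,1),(0,1)$ is a $6$-cycle.
\end{proof}

\section{The bitrade of fractional entries}\label{sec:bitrade}

\begin{proof}[Proof of Lemma~\ref{bitrade}]
Let $C$ be a connected component of $U(A)$. For each position $i$ we find a function $p_i:I\to\{0,1\}$ that takes both values on the support of every line along $i$ meeting $C$. Then the parity of $p_1(\alpha_1)+\dots+p_d(\alpha_d)$ is a proper coloring of $C$.

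Suppose first that no square with free position $i$ has an $8$-cycle. By Lemma~\ref{sesq}, two indices of $C$ that are adjacent along a position $j\ne i$ lie on a $4$-cycle in a square with free positions $i$ and $j$. So the lines along $i$ through them have the same support. Since $C$ is connected, all lines along $i$ that meet $C$ have the same support, and $p_i$ exists.

Suppose now that a square $X$, whose rows are lines along $i$, has an $8$-cycle. Rename the values in position $i$ so that its rows have supports
$$\{0,1\},\quad\{1,2\},\quad\{2,3\},\quad\{3,0\}.$$
Let $W$ be the set of lines of $A$ along $i$ with support $\{0,2\}$ or $\{1,3\}$, viewed as a subset of $I^{d-1}$. If $W$ is empty, we can take $p_i(t)=t\bmod2$.

No square contains exactly one line from $W$. Indeed, the two rows of a $4$-cycle have equal supports, and each row of an $8$-cycle has an opposite row with the complementary support. So if $W$ is nonempty, Proposition~\ref{far}(1) gives a line $L\in W$ that is diagonally located to one row of $X$, and hence to three of them. By cyclic symmetry, let $L$ have support $\{0,2\}$. Then $L$ is $3$-linked to the rows with supports $\{0,1\}$ and $\{1,2\}$, or it is $1$-linked to the rows with supports $\{2,3\}$ and $\{3,0\}$. Both contradict Proposition~\ref{link}(2).
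\end{proof}

\section{Matrices containing the linear permutation}\label{sec:linear}

We identify $I$ with $\mathbb Z_4$, write $e_1,\dots,e_d$ for the unit vectors of $\mathbb Z_4^d$, and call $\alpha_1+\dots+\alpha_d$ the \textit{class} of an index $\alpha$. The support of $\mathcal M_4^d$ is the class $0$. It is preserved by negation, by permutations of positions, and by translations by its own elements. For odd $d$,
\begin{equation}\label{delta}
\mbox{the classes of the four indices of a diagonal sum to } 6d\equiv2\pmod4.
\end{equation}
This is the well-known Delta lemma (see~\cite{ChW,Wan}). Part 1 of the next statement is proved by induction in~\cite[Section~5]{PPTV}; here a translation reduces it to one diagonal.

\begin{proposition}\label{classes}
Let $d$ be odd and $\supp(\mathcal M_4^d)\subseteq\supp(A)$. Then $\supp(A)$ contains
\begin{enumerate}
\item no index of class $2$;
\item no two diagonally located indices of the same odd class.
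\end{enumerate}
\end{proposition}

\begin{proof}
1. After a translation, such an index is $(2,0,\dots,0)$. Take the triples
$$(2,0,0),\quad(0,1,3),\quad(1,2,1),\quad(3,3,2)$$
and append $(d-3)/2$ copies of $(t,-t)$ to them, with $t=0,1,2,3$ respectively. The result is a positive diagonal.

2. Let $\alpha$ and $\beta$ be such indices. The differences $\alpha_i-\beta_i$ are nonzero and sum to $0$. They cannot all equal $2$, because $d$ is odd, so at least two of them are odd. In these two positions the set $C_i=I\setminus\{\alpha_i,\beta_i\}$ consists of consecutive residues. The sum of two such sets has three elements, and adding any further $2$-element set gives all of $\mathbb Z_4$. Thus $C_1\times\dots\times C_d$ contains an index $\gamma$ of class $0$. By \eqref{delta}, the index that completes $\alpha,\beta,\gamma$ to a diagonal also has class $0$, so this diagonal is positive.
\end{proof}

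\begin{proof}[Proof of Lemma~\ref{overM}]
Consider a square with free positions $i$ and $j$. Its four indices of class $0$ are cyclically permuted by the translation by $e_i-e_j$. By Lemma~\ref{sesq} and Proposition~\ref{classes}(1), a cycle of fractional entries is made of steps
$$\alpha\ \to\ \alpha+\varepsilon e_i\ \to\ \alpha+\varepsilon(e_i-e_j),$$
where $\alpha$ has class $0$ and $\varepsilon=\pm1$. Two consecutive steps of opposite signs close the cycle. So there are two kinds of cycles:
\begin{itemize}
\item a $4$-cycle has one index of class $1$ and one of class $-1$;
\item an $8$-cycle consists of all indices of the square of classes $0$ and $\varepsilon$, for one $\varepsilon=\pm1$.
\end{itemize}
In particular, a square without $4$-cycles is invariant under the translation by $e_i-e_j$.

Assume that $A\ne\mathcal M_4^d$. After a translation, $a_{0\cdots0}$ is fractional. For each $i$, the line along $i$ through the origin contains exactly one more index of the support, namely $\varepsilon_ie_i$ with $\varepsilon_i=\pm1$.

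Suppose that $\varepsilon_i=\varepsilon_j=\varepsilon$ for some $i\ne j$. Then the square $X$ through the origin with free positions $i,j$ has an $8$-cycle, which contains an index of class $\varepsilon$ in each row and column. A square diagonally located to $X$ cannot have a $4$-cycle: the index of class $\varepsilon$ on it would be diagonally located to one of these four indices, contrary to Proposition~\ref{classes}(2). We apply Proposition~\ref{far}(2) to the group of invariant squares and conclude that the whole matrix $A$ is invariant under the translation by $e_i-e_j$.

Put $J_\pm=\{i:\varepsilon_i=\pm1\}$. We have shown that $a_\alpha$ depends only on the sums of the components of $\alpha$ over $J_+$ and over $J_-$. For $k\ge2$, every element of $\mathbb Z_4$ is a sum of $k$ nonzero elements. So in any set of at least two positions we can change all components of an index and give their sum any prescribed value.

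If neither $J_+$ nor $J_-$ has exactly one element, we can therefore change all components of $\varepsilon_1e_1$ and keep both sums. This contradicts Proposition~\ref{classes}(2). So, up to negation and the order of positions, $J_+=\{d\}$ and
$$a_\alpha=B(\alpha_1+\dots+\alpha_{d-1},\,\alpha_d),$$
where $B$ is the square through the origin with free positions $1$ and $d$.

Two nonzero entries of class $1$ in $B$ would have different values of $\alpha_d$. Since $d-1\ge2$, they would give two diagonally located indices of class $1$ in $\supp(A)$. Hence $B(0,1)$ is the only such entry, and the only cycle of $B$ is $(0,0),(0,1),(3,1),(3,0)$. With $\lambda=B(0,0)$, this says that $A=\lambda\mathcal M_4^d+(1-\lambda)M'$.
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a $d$-dimensional polystochastic matrix of order $4$ with $\per A=0$. By Birkhoff's theorem, $d\ge3$. By Lemmas~\ref{sesq} and~\ref{bitrade}, $\supp(A)$ contains the support of a permutation, whose permanent is also zero. By Theorem~\ref{latin}, $d$ is odd, and after passing to an equivalent matrix this permutation is $\mathcal M_4^d$. Lemma~\ref{overM} now gives the required form of $A$.

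Conversely, let $d$ be odd, and let $A$ be $\mathcal M_4^d$ or a member of $\mathcal L_4^d$. An index of nonzero class in $\supp(A)$ has either class $1$ and $\alpha_d=1$, or class $-1$ and $\alpha_d=0$. So the classes along a positive diagonal would sum to $0$ or $\pm1$, which \eqref{delta} excludes. This is the argument of~\cite{ChW}.
\end{proof}

\end{document}
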